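# On the equipartition of curvature in a universe with a homogeneity scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what determines the averaged scalar curvature of an inhomogeneous universe. Buchert and Carfora expressed it through regional quantities, bounded it on one side, and concluded that a Friedmannian value needs a fine-tuned equipartition of curvature. We prove that equipartition follows from two regional properties: a gravitational field that is weak in the mean square, and near-homogeneity and near-isotropy of the regionally averaged curvature tensor. The averaged scalar curvature of a closed slice of volume $V$ is then $6\kappa V^{-2/3}$, where $\kappa$ is a topological invariant, up to a two-sided regional error that does not grow with $V$. This approximate Gauss–Bonnet law in three dimensions needs no background metric, matter model or bound on the density contrast. For irrotational dust it bounds the kinematical backreaction on both sides. On the torus we also give a bound in terms of root-mean-square fluctuations. Examples show that neither error term can be removed.

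## 1. The debate on emergent curvature

Averaging Einstein's equations over space gives Friedmann-like equations with two unknown sources, the averaged scalar curvature $\langle\mathcal R\rangle$ and the kinematical backreaction $\mathcal Q$ [2]. Buchert and Carfora [1] expressed both through regional densities, expansion rates and shear correlation lengths. Discarding the shear, they bounded $\mathcal Q$ from above by the variance of the local expansion rate. That bound is one-sided, and it is not small once voids and clusters have formed. They argued that negative averaged curvature is favoured, because no law conserves $\langle\mathcal R\rangle V^{2/3}$. This non-conservation underlies current proposals to explain Dark Energy and observational tensions by emergent curvature [3, 4].

In two space dimensions the Gauss–Bonnet theorem supplies the missing law. Whether topology constrains the averaged curvature in three dimensions was raised as an open question in [5, 6]. Brunswic and Buchert [7] applied the Gauss–Bonnet–Chern theorem to spacetime, but their relation involves the Weyl tensor and does not close the averaged equations. Topology is known to give one-sided bounds and to govern late-time limits in constant mean curvature foliations [8]. It also fixes the spatial geometry in non-Euclidean Newtonian theories [9].

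The main results pointing to small backreaction start from a background. Green and Wald [10] study a limit in which the metric converges uniformly to a smooth one, and relativistic simulations [11] perturb a Friedmann model in a periodic box. It has been objected that such assumptions may exclude the effect in question [4, 12], and that local quasi-Newtonian charts need not fit into a global one [13]. We shall therefore assume weak fields only region by region.

Our main step concerns the fitting problem [14], which has previously been approached by Ricci flow [15]. We construct a smooth space whose curvature *equals the regionally averaged physical curvature*, up to an error quadratic in the field. The closest smoothing theorems either need stronger control of the metric [16, 17] or bound only the size of the new curvature, at first order [18]. That accuracy would not suffice here, since cosmological curvature is itself a first-order quantity on regional scales. We borrow the use of a Whitney embedding from [18] and the device of interpolating by a zero set from [19]. The averaging of curvature within a single chart goes back to Isaacson [20].

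Section 2 sets out the hypotheses and key results. Section 3 constructs the smooth space. Section 4 derives the estimates for curvature and backreaction, and Section 5 discusses their sharpness and consequences.

## 2. A regional look at the present-day Universe

### 2.1 Phenomenology: weak fields and strong curvature

Cosmic structures have large curvature, while the metric and its first derivatives are only slightly perturbed [21]. We require this only in the mean.

Let $(\Sigma,g)$ be a smooth, connected, orientable Riemannian three-manifold without boundary. Write $B_s$ for the Euclidean ball of radius $s$ about the origin, and fix any $\gamma\ge1$. We say that $g$ has *field strength at most $\mathcal F$ on the scale $L$* if every $p\in\Sigma$ has a chart $x_p$ onto $B_{4L}$, with $x_p(p)=0$, whose metric components $g_p$ satisfy

$$
\gamma^{-2}\delta\le g_p\le\gamma^2\delta,\qquad 
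\frac1{|B_{4L}|}\int_{B_{4L}}\Big(|\partial g_p|^2+L^{-2}|g_p-\delta|^2\Big)d^3y\le\mathcal F. \tag{1}
$$

The charts are taken to depend measurably on $p$. Our small parameter is

$$
\epsilon:=L\sqrt{\mathcal F}.
$$

Condition (1) is a quantitative form of the Geroch–Traschen regularity class [22]. It places no bound on the curvature and allows compact objects near which $g_p-\delta$ is of order one. It also allows a curvature parameter of order one: hyperbolic space of curvature $-H^2$ satisfies it with $\epsilon=O(H^2L^2)$.

### 2.2 Coarse-graining: the regional curvatures

In three dimensions the sectional curvature of the plane with unit normal $n$ is $\mathcal K(n,n)$, where

$$
\mathcal K_{ab}:=\tfrac12\mathcal R\,g_{ab}-\mathcal R_{ab}.
$$

Fix a smooth radial window $w\ge0$, supported in $B_1$, with unit integral. The *regional curvatures* $k_1(p)\le k_2(p)\le k_3(p)$ are the eigenvalues of the matrix

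$$
L^{-3}\int w(y/L)\,\mathcal K_{ab}(y)\,d^3y,
$$

computed in the chart $x_p$. Put

$$
k_-:=\inf_\Sigma k_1,\qquad k_+:=\sup_\Sigma k_3,\qquad \eta:=k_+-k_-.
$$

The spread $\eta$ measures how far $L$ is from being a scale of homogeneity and isotropy. It vanishes when all regional curvatures agree, whatever their common value.

### 2.3 Topology and the key results

For closed $\Sigma$, let $V$ be the volume and $\langle\cdot\rangle$ the Riemannian volume average. Define

$$
\kappa(\Sigma):=\begin{cases}
\big(2\pi^2/|\pi_1\Sigma|\big)^{2/3}&\text{if }\pi_1\Sigma\text{ is finite},\\
-V_{\rm hyp}^{2/3}&\text{if }\Sigma\text{ is homotopy equivalent to a closed hyperbolic three-manifold},\\
0&\text{otherwise.}
\end{cases}
$$

Here $V_{\rm hyp}$ is the volume at curvature $-1$, which is unique by Mostow rigidity. Thus $\kappa$ is a homotopy invariant, and it vanishes for all flat topologies.

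In the following statements we assume (1) with $\epsilon\le\epsilon_0$. The positive constants $\epsilon_0$ and $C$ depend only on $\gamma$ and $w$.

**Theorem 1 (smooth template).** *There are a complete smooth three-manifold $(\tilde\Sigma,\tilde g)$ and a smooth surjective homotopy equivalence $P:\Sigma\to\tilde\Sigma$, with $|dP|\le C$, such that the ordered principal sectional curvatures of $\tilde g$ obey*

$$
|\tilde k_\alpha(P(p))-k_\alpha(p)|\le C\mathcal F,\qquad \alpha=1,2,3. \tag{2}
$$

*If $\Sigma$ is closed, so is $\tilde\Sigma$, and*

$$
|\tilde V/V-1|\le C\epsilon,\qquad \big|\langle\mathcal R\rangle-2\langle k_1+k_2+k_3\rangle\big|\le C\mathcal F. \tag{3}
$$

**Theorem 2 (equipartition law).** *Let $\Sigma$ be closed. If $\pi_1\Sigma$ is finite, assume also $k_++5C\mathcal F<4k_-$, with $C$ from (2). Then, after enlarging $C$,*

$$
\boxed{\ \big|\langle\mathcal R\rangle-6\,\kappa(\Sigma)\,V^{-2/3}\big|\le 6\,(\eta+C\mathcal F).\ } \tag{4}
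$$

*If instead $\Sigma$ is noncompact, simply connected and of subexponential volume growth, then $|k_\alpha(p)|\le\eta+C\mathcal F$ for all $p$ and $\alpha$.*

The spread $\eta$ is sensitive to rare regions. On the torus it can be replaced by a mean of

$$
D(p):=\max_\alpha\big|k_\alpha(p)-\tfrac16\langle\mathcal R\rangle\big|.
$$

**Theorem 3 (statistical version).** *Let $\Sigma=T^3$ and $S^{-2}g_0\le g\le S^2g_0$ for some flat metric $g_0$ and some $S\ge1$. Then*

$$
-C_S\big(\langle D\rangle+\mathcal F\big)\le\langle\mathcal R\rangle\le C\big(\langle D^2\rangle^{1/2}+\mathcal F\big), \tag{5}
$$

*where $C_S$ depends only on $S$, $\gamma$ and $w$. The dependence on $S$ cannot be removed.*

The resulting bounds on backreaction are Eqs. (18) and (19).

## 3. Multi-chart analysis of curvature

This section proves Theorem 1. We choose units with $L=1$, so that $\mathcal F=\epsilon^2$. For smoothed objects, $O(\cdot)$ denotes a bound in each fixed $C^m$ norm. Writing $|x_q(p)|\le s$ includes the assertion that $p$ lies in the domain of $x_q$.

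### 3.1 Changes of chart

**Lemma 1.** *If $|x_q(p)|\le3/2$, then $\phi_{qp}:=x_q\circ x_p^{-1}$ is defined on $B_2$, and*

$$
\phi_{qp}=A_{qp}+\xi_{qp},\qquad \|\xi_{qp}\|_{H^2(B_2)}+\sup_{B_2}|\xi_{qp}|\le C\epsilon, \tag{6}
$$

*for a Euclidean isometry $A_{qp}$. Moreover $|x_p(q)|=|x_q(p)|+O(\epsilon)$.*

*Proof.* Let $s\le2$ be the largest radius such that $\phi=\phi_{qp}$ is defined on $B_s$. Comparing lengths by (1) gives $s\ge2\gamma^{-2}$ and bounds $d\phi$ and its inverse by $\gamma^2$. Since $\phi$ is injective, composition with $\phi$ is bounded on $L^1$ and $L^2$. The transformation law

$$
\partial_a\partial_b\phi^c=\Gamma^{e}_{ab}(g_p)\,\partial_e\phi^c-\big(\Gamma^{c}_{ef}(g_q)\circ\phi\big)\,\partial_a\phi^e\,\partial_b\phi^f
$$

then gives $\|\partial^2\phi\|_{L^2(B_s)}\le C\epsilon$.

By Poincaré's inequality, $\phi$ is $C\epsilon$-close in $H^2$ to an affine map, with linear part $M$. The identity $g_p=\phi^*g_q$ and (1) give $|M^TM-\delta|\le C\epsilon$, so we may take $M$ orthogonal. The embedding $H^2\subset C^0$ gives (6) on $B_s$. Hence $\phi(B_s)\subset B_{7/2+C\epsilon}$, which is relatively compact in $B_4$, and maximality forces $s=2$.

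Finally, Brouwer's theorem gives a fixed point of $y\mapsto A_{qp}^{-1}(-\xi_{qp}(y))$ in $\bar B_{7/4}$. This point is $x_p(q)$, and the last assertion follows. ∎

### 3.2 Averaging commutes with changes of chart

We average the transition maps as well as the metric:

$$
\bar g_p:=w*g_p=\delta+O(\epsilon),\qquad \psi_{qp}:=w*\phi_{qp}=A_{qp}+\bar\xi_{qp},\qquad \bar\xi_{qp}:=w*\xi_{qp}=O(\epsilon).
$$

Because $w$ is radial, convolution fixes affine maps and commutes with isometries. In particular $\psi_{pp}$ is the identity.

**Lemma 2.** *If $|x_q(p)|$, $|x_o(p)|$ and $|x_o(q)|$ are at most $1/4$, then on $B_{1/2}$*

$$
\psi_{oq}\circ\psi_{qp}=\psi_{op}+O(\epsilon^2),\qquad \psi_{qp}^*\,\bar g_q=\bar g_p+O(\epsilon^2). \tag{7}
$$

*Proof.* Write $\phi=\phi_{qp}=A+\xi$, and let $M$ be the linear part of $A$. For $f\in H^1(B_2)$,

$$
\|f\circ\phi-f\circ A\|_{L^1(B_{3/2})}\le C\epsilon\,\|\partial f\|_{L^2(B_2)}. \tag{8}
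$$

To see this, replace $f$ by its mollification $f_\epsilon$ at scale $\epsilon$. Each composition changes by at most $C\epsilon\|\partial f\|_{L^2}$ in $L^1$. By (6), $|f_\epsilon(\phi y)-f_\epsilon(Ay)|$ is at most $C\epsilon$ times the mean of $|\partial f|$ over a ball of radius $C\epsilon$ about $Ay$. Integration in $y$ gives (8).

Put $h=g_q-\delta$ and $\bar h=w*h$. Insert (6) into $\phi_{op}=\phi_{oq}\circ\phi$ and $g_p=\phi^*g_q$. By (8) and the Cauchy–Schwarz inequality,

$$
\phi_{op}=A_{oq}\circ\phi+\xi_{oq}\circ A+\cdots,\qquad 
g_p=\delta+M^Td\xi+d\xi^TM+M^T(h\circ A)M+\cdots,
$$

where the omitted terms have $L^1(B_{3/2})$ norm at most $C\epsilon^2$. Convolution with $w$ turns this into a bound in every $C^m(B_{1/2})$:

$$
\psi_{op}=A_{oq}\circ\psi_{qp}+\bar\xi_{oq}\circ A+O(\epsilon^2),
$$

$$
\bar g_p=\delta+M^Td\bar\xi+d\bar\xi^TM+M^T(\bar h\circ A)M+O(\epsilon^2).
$$

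Up to $O(\epsilon^2)$, the right-hand sides are the Taylor expansions of $\psi_{oq}\circ\psi_{qp}$ and $\psi_{qp}^*\bar g_q$. ∎

### 3.3 The curvature of the averaged metric

Each component of $\mathcal K$, and also $\mathcal R\sqrt g$, has the form $T(g)\partial^2g+T'(g)\partial g\,\partial g$ with smooth coefficients. For a compactly supported Lipschitz function $f$,

$$
\int f\,T(g)\partial^2g=T(\delta)\int f\,\partial^2g-\int\partial f\,\big(T(g)-T(\delta)\big)\partial g-\int f\,\partial[T(g)]\,\partial g .
$$

If $f$ is a translate of $w$, the last two integrals and the $T'$ term are $O(\epsilon^2)$ by (1). Since $\operatorname{tr}\mathcal K=\mathcal R/2$, we obtain

$$
w*\mathcal K(g_p)=\mathcal K(\bar g_p)+O(\epsilon^2),\qquad 
\int w(x_p)\,\mathcal R\,d\mu_g=2\sum_\alpha k_\alpha(p)+O(\epsilon^2). \tag{9}
$$

For general $f$, integration by parts gives

$$
\Big|\int f\,\mathcal R\,d\mu_g\Big|\le C\epsilon\,\|\partial f\|_{L^2}+C\epsilon^2\sup|f|. \tag{10}
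$$

### 3.4 Gluing the averaged regions

By (7), the averaged charts almost define a Riemannian manifold. We now remove the defect at a cost $O(\epsilon^2)$, however many charts there are.

*An embedding.* Set $r=1/100$, choose a maximal $r/\gamma$-separated set $\{p_i\}\subset\Sigma$, and abbreviate the label $p_i$ to $i$. The sets $x_i^{-1}(B_r)$ cover $\Sigma$. By (1) and volume counting, each $x_i^{-1}(B_2)$ contains at most $C$ centres. If $\Sigma$ is closed, there are at most $CV$ centres in all.

Choose a cutoff $0\le\chi\le1$, equal to $1$ on $B_{4r}$ and supported in $B_{5r}$, and put $\beta(y)=\chi(y)(1,y)\in\mathbb R^4$. Define

$$
\Psi:=(\beta\circ x_j)_j:\ \Sigma\to\bigoplus_j\mathbb R^4,
$$

using the Hilbert sum if $\Sigma$ is noncompact.

Define model patches $\Psi_i$ on $B_{4r}$ by taking the $j$-th block to be $\beta\circ\psi_{ji}$ if $|x_j(p_i)|\le10r$, and zero otherwise. The threshold is harmless, since by Lemma 1 the block already vanishes beyond $9r+C\epsilon$.

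Each $\Psi_i$ has at most $C$ nonzero blocks and uniformly bounded derivatives. It is a graph: $\ell_i\Psi_i(y)=y$, where $\ell_i$ reads off the last three entries of block $i$. Lemmas 1 and 2, applied block by block, give

$$
\sup|\Psi_i-\Psi\circ x_i^{-1}|\le C\epsilon,\qquad \Psi_j\circ\psi_{ji}=\Psi_i+O(\epsilon^2)\quad\text{on overlaps}. \tag{11}
$$

*Interpolation.* Fix a sufficiently small constant $\tau$ and take $\epsilon_0\ll\tau$. Let $\mathcal N$ and $\mathcal N_i$ be the $\tau$-neighbourhoods of $\Psi(\Sigma)$ and $\Psi(x_i^{-1}B_{3r})$.

Take a bump function of the block $z_j$ that equals $1$ for $|z_j-(1,0)|\le3r/2$ and vanishes for $|z_j-(1,0)|\ge2r$. Normalizing these functions gives a partition of unity $\lambda_j$ on $\mathcal N$, with bounded derivatives and bounded multiplicity. If $z\in\operatorname{supp}\lambda_j$ and $|z-\Psi(p)|<\tau$, then block $j$ shows that $|x_j(p)|<5r/2$. In particular $\operatorname{supp}\lambda_j\subset\mathcal N_j$.

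On $\mathcal N_i$, let $\varpi_i(z)$ be the nearest point of the patch $\Psi_i$, and let $\Pi_i(z)$ be the orthogonal projector onto the normal space there. Both have uniformly bounded derivatives. Apply the implicit function theorem to the foot-point equation $(z-\Psi_i)\cdot\partial_a\Psi_i=0$ and use (11). This gives

$$
\varpi_j=\varpi_i+O(\epsilon^2),\qquad \Pi_j=\Pi_i+O(\epsilon^2)\qquad\text{on }\mathcal N_i\cap\operatorname{supp}\lambda_j .
$$

Put $\varpi=\sum\lambda_j\varpi_j$, and let $\Pi$ be the spectral projector of $\sum\lambda_j\Pi_j$ for the spectrum near $1$. On $\mathcal N_i$ these differ from $\varpi_i$ and $\Pi_i$ by $O(\epsilon^2)$. Define

$$
\tilde\Sigma:=\{z\in\mathcal N:\ \Pi(z)\,(z-\varpi(z))=0\}.
$$

On $\mathcal N_i$, write $z=\Psi_i(y)+\nu$ with $\nu$ normal to the patch. Since $\Pi_i$ is injective on the range of $\Pi$, the defining equation is equivalent to

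$$
0=\Pi_i\Pi\,(z-\varpi(z))=\nu+O(\epsilon^2).
$$

For each $y\in B_{3r}$, the contraction principle gives exactly one solution $\nu_i(y)$. It is smooth, and $\nu_i=O(\epsilon^2)$.

Thus $\tilde\Sigma$ is a smooth three-manifold with parametrizations $\Theta_i=\Psi_i+\nu_i$. Every point of $\mathcal N$ has its foot point in $\Psi_i(B_{r+C\tau})$ for some $i$, so the sets $\Theta_i(B_{3r/2})$ cover $\tilde\Sigma$. Since $\Theta_j^{-1}=\ell_j\varpi_j$, Eq. (11) gives

$$
\Theta_j^{-1}\Theta_i=\psi_{ji}+O(\epsilon^2).
$$

*The metric.* By (7),

$$
\tilde g:=\sum_j\lambda_j\,(\Theta_j^{-1})^*\bar g_j\qquad\text{satisfies}\qquad\Theta_i^*\tilde g=\bar g_i+O(\epsilon^2). \tag{12}
$$

The charts have uniform size, so $\tilde g$ is complete. If $\Sigma$ is closed, so is $\tilde\Sigma$.

### 3.5 Comparison with the physical space

*Topology.* Let $P$ be $\Psi$ followed by nearest-point projection onto $\tilde\Sigma$. The local graph description shows that $P$ is smooth, that $|dP|\le C$, and that

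$$
|\Theta_i^{-1}Px_i^{-1}(y)-y|\le C\epsilon\qquad\text{on }B_{2r}. \tag{13}
$$

By Brouwer's theorem the image of $P$ contains each $\Theta_i(B_{3r/2})$, so $P$ is onto.

The maps $\ell_i$ are uniformly bi-Lipschitz charts on ambient balls of fixed radius, both for the embedded manifold $\Psi(\Sigma)$ and for $\tilde\Sigma$. In either set, a ball of small radius $s$ therefore contracts inside the concentric ball of radius $Cs$.

The two sets lie within $C\epsilon$ of each other. Extension over the skeleta of a fine triangulation, as in [23], gives a continuous map $\tilde\Sigma\to\Psi(\Sigma)$ that moves points by at most $C\epsilon$. Its two compositions with $P\Psi^{-1}$ also move points by at most $C\epsilon$. The same extension over the products of the skeleta with $[0,1]$ makes them homotopic to the identity. Hence $P$ is a homotopy equivalence.

*Curvature.* Given $p$, choose $i$ with $|x_i(p)|<r$ and put $y=\Theta_i^{-1}P(p)$. By (12) and (7), the principal curvatures of $\tilde g$ at $P(p)$ agree to $O(\epsilon^2)$ with those of $\bar g_p$ at $\psi_{pi}(y)$. By (6) and (13), $|\psi_{pi}(y)|\le C\epsilon$. The curvature of $\bar g_p$ and its gradient are $O(\epsilon)$, so moving to the origin costs $O(\epsilon^2)$. Now (9) gives (2).

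*Volume.* From now on let $\Sigma$ be closed. Both $\int\lambda_i\circ\Psi\,d\mu_g$ and $\int\lambda_i\,d\mu_{\tilde g}$ equal $\int\lambda_i\circ\Psi_i\,d^3y+O(\epsilon)$. Summing over at most $CV$ centres gives the first part of (3).

*Total scalar curvature.* Put $\zeta(q):=\int_\Sigma w(x_p(q))\,d\mu_g(p)$, with the integrand extended by zero outside the chart. By (9) and Fubini's theorem,

$$
\langle\zeta\mathcal R\rangle=2\langle k_1+k_2+k_3\rangle+O(\epsilon^2).
$$

For $y=x_i(q)\in B_{4r}$, Lemma 1 shows that only points $p$ with $z=x_i(p)\in B_{5/4}$ contribute to $\zeta$. For these, $\phi_{pi}(z)=0$. By (6) and radial symmetry, $w\circ\phi_{pi}$ differs from $w(\cdot-z)$ by at most $C\epsilon$ in $H^1(B_{4r})$. Integrating against $\sqrt g\,d^3z$ and using (1), we find

$$
\|\zeta-1\|_{H^1(B_{4r})}\le C\epsilon,\qquad|\zeta|\le C.
$$

Apply (10) to $f=(\lambda_i\circ\Psi)(\zeta-1)$ and sum over $i$. This gives $|\langle(\zeta-1)\mathcal R\rangle|\le C\epsilon^2$ and completes the proof of Theorem 1. ∎

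## 4. Estimating averaged curvature and kinematical backreaction

### 4.1 Curvature, volume and topology

We use the comparison theorems of Myers, Bishop, Günther and Klingenberg [24], together with two deeper results.

**(a)** A closed orientable three-manifold of negative sectional curvature admits a hyperbolic metric. This follows from geometrization [25].

**(b)** If $Y$ and $X$ are closed oriented three-manifolds with $\mathrm{Ric}_Y\ge-2$ and $\sec_X\le-1$, then every continuous $f:Y\to X$ satisfies $|\deg f|\operatorname{Vol}X\le\operatorname{Vol}Y$. This is the real Schwarz lemma of Besson, Courtois and Gallot [26].

The following lemma collects their consequences.

**Lemma 3.** *Let a closed orientable three-manifold of volume $V$ have $k'\le\sec\le k''$. If $\pi_1$ is finite, assume $k''<4k'$. Then $k'\le\kappa V^{-2/3}\le k''$.*

*Proof.* Suppose $\pi_1$ is finite. Then $k'>0$, and Bishop's inequality on the universal cover gives $|\pi_1|V\le2\pi^2(k')^{-3/2}$. By Klingenberg's estimate, the strictly quarter-pinched cover has injectivity radius at least $\pi/\sqrt{k''}$. Günther's inequality then gives $|\pi_1|V\ge2\pi^2(k'')^{-3/2}$.

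Suppose $\pi_1$ is infinite. Then $k'\le0$ by Myers' theorem. If $\kappa=0$, then $k''\ge0$ by (a), as required.

If $\kappa<0$, rescale and apply (b) to a homotopy equivalence onto the hyperbolic manifold. This gives $V_{\rm hyp}\le|k|^{3/2}V$ for every negative $k\le k'$, which is the lower bound. The upper bound is trivial if $k''\ge0$. Otherwise (b), applied in the opposite direction, gives $|k''|^{3/2}V\le V_{\rm hyp}$. ∎

### 4.2 Bound on the averaged scalar curvature

We prove Theorem 2. By (2), all sectional curvatures of the template lie in

$$
I=[k_--C\mathcal F,\ k_++C\mathcal F].
$$

Since $\kappa(\tilde\Sigma)=\kappa(\Sigma)$, Lemma 3 places $\kappa\tilde V^{-2/3}$ in $I$. By (9), every element of $I$ is $O(\epsilon L^{-2})$. Replacing $\tilde V$ by $V$ therefore costs $O(\epsilon^2L^{-2})=O(\mathcal F)$. By (3), $\langle\mathcal R\rangle/6$ also lies within $O(\mathcal F)$ of $I$. This proves (4).

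In the noncompact case it suffices to show that $0\in I$. The template has infinitely many patches with bounded overlap, and hence infinite volume. Myers' theorem therefore excludes $I\subset(0,\infty)$.

If $I\subset(-\infty,0)$, the simply connected template has exponential volume growth, by the Cartan–Hadamard theorem and Günther's inequality. But a template path of length $R\ge L$ passes through a chain of at most $CR/L$ overlapping patches, with consecutive centres at $g$-distance at most $CL$. A template ball of radius $R$ thus has volume at most $C$ times that of a $g$-ball of radius $CR$. This contradicts subexponential growth. ∎

### 4.3 Bound in terms of mean fluctuations

We prove (5). Put $k=\langle\mathcal R\rangle/6$ and $\tilde D=\max_\alpha|\tilde k_\alpha-k|$. By (2),

$$
\tilde D\circ P\le D+C\mathcal F. \tag{14}
$$

*Positive curvature.* Aubry's theorem [27] provides a universal $c>0$ with the following property. If the lowest Ricci eigenvalue $\underline{\rm Ric}$ of a closed three-manifold satisfies $\langle(2-\underline{\rm Ric})_+^2\rangle\le c$, then its fundamental group is finite.

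If $k>0$, rescaling the template therefore gives $ck^2\le4\langle\tilde D^2\rangle_{\tilde g}$. Since $P$ is onto and $|dP|\le C$, the area formula and (3) bound the right-hand side by $C\langle(\tilde D\circ P)^2\rangle$. With (14), this is the upper bound in (5).

*Negative curvature.* Let $k=-\mu^2$ with $\mu>0$. We use an averaged form of the argument behind the linear isoperimetric inequality in negative curvature [28].

Lift $P$ to a map $u:\mathbb R^3\to\tilde\Sigma$ from the Euclidean cover of $g_0$. Then $|du|\le S_1:=CS$. For a suitable orientation $P$ has degree one, so the mean Jacobian of $u$ is

$$
J=\tilde V/\operatorname{Vol}(g_0)\ge\tfrac12S^{-3}.
$$

On a ball of radius $\rho$ about $z_0$, define a unit vector field $v$ along $u$. Choose $v(z_0)$ arbitrarily and solve, along each ray,

$$
\nabla_Xv=\mu X^\perp,\qquad X^\perp:=X-(X\cdot v)\,v .
$$

Here vectors are identified with their images under $du$, and the dot denotes $\tilde g$. The defect $e(Y):=\nabla_Yv-\mu Y^\perp$ is orthogonal to $v$ and vanishes on radial vectors.

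Consider the rays $z_0+s(z+tn)$, with $|z|\le\rho$ and $|n|=1$, and put $X=\partial_s$, $Y=\partial_t$. Commuting derivatives gives

$$
\nabla_X\,e(Y)=\tilde R(X,Y)v+\mu^2\big[(Y\cdot v)X-(X\cdot v)Y\big]-\mu\big[(X\cdot e(Y))\,v+(X\cdot v)\,e(Y)\big].
$$

The first two terms together have norm at most $\tilde D|X||Y|$. Hence

$$
\partial_s|e(Y)|\le\tilde D|X||Y|+\mu|X||e(Y)|.
$$

Since $e(Y)=0$ at $s=0$, Gronwall's inequality yields

$$
|e|(z_0+z)\le S_1^2\rho\,\exp(\mu S_1\rho)\int_0^1s\,\tilde D\big(u(z_0+sz)\big)\,ds. \tag{15}
$$

The two-form $\omega=\mathrm{vol}_{\tilde g}(v,du\,\cdot,du\,\cdot)$ has norm at most $S_1^2$. Because the projection orthogonal to $v$ has trace $2$,

$$
|d\omega-2\mu\,u^*\mathrm{vol}_{\tilde g}|\le3S_1^2|e|.
$$

Apply Stokes' theorem on the ball, divide by its volume, insert (15), and average over $z_0$ in the flat torus:

$$
2\mu J\le\frac{3S_1^2}{\rho}+\frac32S_1^4\rho\,\exp(\mu S_1\rho)\,\langle\tilde D\circ P\rangle_{g_0}.
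$$

The choice $\rho=3S_1^2/(\mu J)$ gives

$$
\mu^2\le\tfrac92S_1^6J^{-2}\exp(3S_1^3/J)\,\langle\tilde D\circ P\rangle_{g_0}.
$$

Averages of nonnegative functions with respect to $g_0$ and $g$ differ by at most a factor $S^6$. With (14), this is the lower bound in (5). The necessity of $S$ is shown in Section 5.1. ∎

### 4.4 Bound on kinematical backreaction

The field equations enter only now. Let $\theta$ and $\sigma$ be the rates of expansion and shear of a closed slice, and put

$$
H=\tfrac13\langle\theta\rangle,\qquad \mathcal Q=\tfrac23\big(\langle\theta^2\rangle-\langle\theta\rangle^2\big)-2\langle\sigma^2\rangle,\qquad a=V^{1/3}.
$$

We use the parameters of [1] and add a topological one:

$$
\Omega_m=\frac{8\pi G\langle\varrho\rangle}{3H^2},\quad
\Omega_\Lambda=\frac{\Lambda}{3H^2},\quad
\Omega_{\mathcal R}=-\frac{\langle\mathcal R\rangle}{6H^2},\quad
\Omega_{\mathcal Q}=-\frac{\mathcal Q}{6H^2},\quad
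\Omega_\kappa=-\frac{\kappa}{a^2H^2}.
$$

The averaged Hamiltonian constraint says that the first four sum to one. For any matter content, (4) therefore gives

$$
\big|\Omega_{\mathcal Q}-(1-\Omega_m-\Omega_\Lambda-\Omega_\kappa)\big|\le\frac{\eta+C\mathcal F}{H^2}. \tag{16}
$$

No shear correlation length appears.

For irrotational dust in its rest frame we also have the integrability condition [2],

$$
\partial_t(a^6\mathcal Q)+a^4\partial_t(a^2\langle\mathcal R\rangle)=0.
$$

Since $\kappa$ is constant in time, the deviation $\mathcal W=\langle\mathcal R\rangle-6\kappa a^{-2}$ satisfies

$$
\partial_t\big[a^6(\mathcal Q+\mathcal W)\big]=4a^5\dot a\,\mathcal W. \tag{17}
$$

Suppose that $H>0$ and that the hypotheses of (4) hold on $[t_{\rm i},t]$. The scale $L$ may depend on time. Define

$$
\Delta:=\frac{\sup_{[t_{\rm i},t]}a^2(\eta+C\mathcal F)}{a^2(t)H^2(t)},\qquad 
\iota:=\Big(\frac{a_{\rm i}}a\Big)^6\frac{|\mathcal Q+\mathcal W|_{\rm i}}{6H^2}.
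$$

Insert (4) into (17) and use $\int_{a_{\rm i}}^a4a'^3da'\le a^4$. We obtain $|\mathcal Q+\mathcal W|\le6H^2(\Delta+\iota)$, and hence

$$
\boxed{\ |\Omega_{\mathcal R}-\Omega_\kappa|\le\Delta,\qquad|\Omega_{\mathcal Q}|\le2\Delta+\iota,\qquad|1-\Omega_m-\Omega_\Lambda-\Omega_\kappa|\le\Delta+\iota.\ } \tag{18}
$$

The last inequality is Friedmann's equation with a controlled error. The term $\iota$ is the decaying memory of the initial data.

For $\kappa=\Lambda=0$, the volume deceleration parameter obeys

$$
q=\tfrac12\Omega_m+2\Omega_{\mathcal Q}=\tfrac12+\tfrac32(\Omega_{\mathcal Q}+\Omega_{\mathcal R})-2\Omega_{\mathcal R}\ \ge\ \tfrac12\,(1-7\Delta-3\iota). \tag{19}
$$

## 5. Concluding discussion

### 5.1 Sharpness of the estimates

*The field-strength term is needed.* Take $L=1$ and a cubic torus of side $4\pi$, with

$$
g=\psi^4\delta,\qquad \psi=1+\frac sn\sum_{a=1}^3\cos ny^a,
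$$

where $s$ is small and fixed and the integer $n$ tends to infinity. Since $\int\mathcal R\,d\mu_g=8\int|\partial\psi|^2$, we have $\langle\mathcal R\rangle\to12s^2$, while $\mathcal F\to72s^2$. The window averages of $\mathcal K_{ab}$ approach its mean over a period cell, which is isotropic by cubic symmetry. Thus $\eta\to0$, and the error in (4) is exactly of order $\mathcal F$.

*The spread is needed, including its directional part.* The torus carries a metric of constant negative scalar curvature [29]. Use normal coordinates and let $L\to0$. Then $\mathcal F=O(L^2)$, the spread of $k_1+k_2+k_3$ tends to zero, and $\langle\mathcal R\rangle$ stays fixed. Homogeneity of the scalar curvature alone therefore implies no equipartition.

*Mean fluctuations do not suffice without control of $S$.* We use long hyperbolic product regions, as in [30]. Take a closed hyperbolic three-manifold that fibres over the circle with orientable fibre $X$ [31]. Its infinite cyclic cover is $X\times\mathbb R$, with a deck isometry advancing the second coordinate by one.

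On $X\times[0,N]$, change the metric within the first and last unit intervals so that it is a product near both ends. The deck isometry lets us make these changes independent of $N$ up to isometry. Double the result across $X\times\{N\}$. This gives a product cobordism with two identical ends.

Insert it along a copy of $X$ embedded in $T^3$, using a fixed metric on $T^3$ with a matching product collar. The manifold is still $T^3$. The resulting metrics have uniformly bounded geometry and volume of order $N$, and their curvature is exactly $-1$ outside a set of bounded volume. In normal coordinates,

$$
\langle\mathcal R\rangle\to-6,\qquad \langle D^2\rangle^{1/2}+\mathcal F\le C'(N^{-1/2}+L)
$$

for small $L$, with $C'$ independent of $N$ and $L$. Hence $C_S$ cannot be bounded independently of $S$. This completes the proof of Theorem 3.

### 5.2 Strategies for evaluation

In a relativistic simulation, $\eta$ and $\mathcal F$ can be computed from the spatial metric, one region at a time. For irrotational dust, the Gauss equation expresses the curvature through the density, the kinematical variables and the tidal field $E_{ab}$:

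$$
\mathcal K_{ab}=\Big(\frac{8\pi G\varrho+\Lambda}{3}+\sigma^2-\frac{\theta^2}9\Big)g_{ab}-E_{ab}+\frac\theta3\sigma_{ab}-\sigma_{ac}\sigma^c{}_b .
$$

Reconstructions of density and velocity fields can therefore estimate the regional curvatures. Galoppo, Buchert and Mourier [32] find variations of order ten percent in the scalar curvature parameter around our position. This is only indicative of $\eta/H^2$, since it concerns the trace, a single centre and a reconstruction with a Friedmannian prior.

### 5.3 Illustration

The following orders of magnitude are heuristic. For a Newtonian potential $\Phi$, Poisson's equation suggests that $\mathcal F/H^2$ is of the order of the mass-weighted depth $|\Phi|\sim10^{-5}$. A coherent curvature of order $H^2$ adds a term of order $(HL)^2$, or about $5\times10^{-4}$ at $L=100$ Mpc. Both estimates omit numerical factors. We have not evaluated $C$ and $\epsilon_0$, so we do not claim a certified numerical limit for the observed Universe.

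The coefficient of $\eta$, however, is explicit. The backreaction-driven model of [1] has $\Omega_{\mathcal R}\simeq1$, and the closures in [4] give present values between about $0.69$ and $0.95$. If these values describe the whole of a closed slice with flat topology, (4) requires

$$
\eta+C\mathcal F\gtrsim0.7\,H^2
$$

on *every* scale where (1) holds with $\epsilon\le\epsilon_0$. Conversely, if $\Delta\le0.1$ and $\iota$ is negligible, a dust model with $\kappa=\Lambda=0$ has $\Omega_m\ge0.9$ and $q\ge0.15$.

Hyperbolic topology permits a large $\Omega_{\mathcal R}$. By (4), that curvature scales as $a^{-2}$ up to the stated error, so it does not emerge from structure formation.

### 5.4 Remarks on the concordance model

In [1], space is partitioned into matter-dominated regions $\mathcal M$, of volume fraction $\lambda_{\mathcal M}$, and voids $\mathcal E$. For flat topology, (4) reads

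$$
\big|(1-\lambda_{\mathcal M})\langle\mathcal R\rangle_{\mathcal E}+\lambda_{\mathcal M}\langle\mathcal R\rangle_{\mathcal M}\big|\le6(\eta+C\mathcal F),
$$

however strongly the voids dominate the volume. Likewise, (18) forces shear and expansion variance to cancel to the stated accuracy, even when each is large. Under our hypotheses, neither cancellation needs fine-tuning.

These hypotheses go beyond those of the exact identities in [1] in two respects. We assume the regional condition (1), and we take near-homogeneity and near-isotropy to apply to the full curvature tensor. Section 5.1 shows why both enter. Our results leave room for substantial curvature averages on individual domains below the homogeneity scale.

### 5.5 Summary

If fields are regionally weak and the averaged curvature tensor is nearly homogeneous and isotropic, then $\langle\mathcal R\rangle V^{2/3}$ is nearly a topological invariant. For irrotational dust, this closes the averaged Einstein equations up to controlled errors. A large emergent curvature therefore requires strong fields in the mean, or comparably large variations of curvature that survive regional averaging.
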